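\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the Smallest Eigenvalue and Expansion of Cayley Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite non-bipartite Cayley graph of degree $d$, with vertex expansion $h_{out}$, and let $\lambda_n$ be the smallest eigenvalue of its normalized adjacency matrix. Moorman, Ralli and Tetali proved that $\lambda_n\ge -1+ch_{out}^2/d^2$ for an absolute constant $c>0$. We give a self-contained proof, less than a page long, with $c=1/8$. If $\lambda_n$ is simple, symmetry forces $\lambda_n\ge -1+2/d$. If not, it has orthonormal real eigenfunctions $f$ and $g$. The function $(f+ig)^2$ then has mean zero and $\ell^1$ norm $2$, and its level sets give the required cut.
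\end{abstract}

\section{Introduction}

The normalized adjacency matrix of a connected regular graph has eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n\ge-1$. By the Cheeger inequality, expansion keeps $\lambda_2$ away from $1$. In general it says nothing about the gap $\mu=1+\lambda_n$ at the other end, since a bipartite expander can be made non-bipartite by altering two edges.

Breuillard, Green, Guralnick and Tao (\cite{BGGT}, Proposition E.1) found that non-bipartite Cayley graphs behave differently: for them, $\mu$ is bounded below in terms of the degree $d$ and the vertex expansion $h_{out}$. Biswas \cite{Biswas} and Biswas and Saha \cite{BS} gave explicit bounds of order $h_{out}^4/d^8$. Moorman, Ralli and Tetali (\cite{MRT}, Theorem 2.6) obtained the correct power of $h_{out}$,
$$\mu\ge \frac{c\,h_{out}^2}{d^2},$$
together with a companion bound in terms of the edge expansion $h$. Their proof uses an argument of Freiman to compare expansion with the bipartiteness constant $\beta$ of Trevisan \cite{Trevisan} and Bauer and Jost \cite{BJ}. Saha \cite{Saha} extended the result to further classes of graphs, and Hu and Liu \cite{HL} replaced $d^2$ by $d$. In this paper we give a short proof that
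\begin{equation}\label{eq_main}
\mu\ge\min\Big\{\frac2d,\ \frac{h^2}{8}\Big\},
\end{equation}
and deduce both parts of the theorem of \cite{MRT} (Theorem \ref{thm_final} below).

\medskip

The closest earlier proofs are two spectral ones. Both split into cases according to the multiplicity of $\lambda_n$, and so does ours. A simple eigenvalue is handled by an observation of Petersdorf and Sachs \cite{PS}, so the work lies in the case of a multiple eigenvalue.

Li and Liu \cite{LL}, who introduced this division following a remark in \cite{BGGT}, apply an $\ell^1$ Poincar\'e inequality to the product $fg$ of two orthonormal eigenfunctions. The product has mean zero, but its norm might be small. To exclude this they use $\lambda_2$ to show that $|f|$ and $|g|$ are nearly constant, solve the resulting inequality in $h$ and $\lambda_2$, and eliminate $\lambda_2$ by the Cheeger inequality. This gives \eqref{eq_main} with a smaller constant.

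Ding, Hu, Liu and Zhou \cite{DHLZ} prove the sharp comparison $\mu\ge\min\{2/d,(1-\lambda_2)/4\}$, which implies \eqref{eq_main} by the Cheeger inequality. Their test function is $u^2/|u|$, where $u$ is a complex combination of eigenfunctions. It has a known $\ell^2$ norm, but its mean need not vanish, and they choose $u$ by means of a topological theorem of Dold. A second comparison in \cite{DHLZ}, proved with a positive semidefinite kernel and Ky Fan's principle, also covers this case.

\medskip

Our simplification is to use the plain square $u^2$, with $u=f+ig$, and to work in $\ell^1$. The mean and the norm are then both given by identities:
$$\sum u^2=\|f\|^2-\|g\|^2+2i\langle f,g\rangle=0,\qquad \sum|u^2|=\|f\|^2+\|g\|^2=2.$$
What remains is one integration over level sets and one use of Cauchy--Schwarz. These are the two steps of the usual proof of the Cheeger inequality, which is therefore not needed as an input. The eigenvalue $\lambda_2$ plays no part.

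The whole proof of \eqref{eq_main} consists of Lemma \ref{lem_poincare} and Theorems \ref{thm_pair} and \ref{thm_cayley}, and it assumes nothing beyond the spectral theorem. The case division and the use of $\ell^1$ are taken from \cite{LL}, and squaring a complex eigenfunction appears in \cite{DHLZ}. We claim novelty for the proof only, not for the bounds. The combinatorial inequalities that serve as intermediate steps in \cite{MRT} are bypassed rather than reproved. In Theorem \ref{thm_vertex} we show that the same function $u^2$ also gives the stronger bound of \cite{HL}.

\subsection{Notations}

Throughout, $G=(V,E)$ is a connected simple $d$-regular graph on $n\ge2$ vertices. For $T\subset V$, let $\partial T$ be the set of edges leaving $T$, and let $\partial_{out}T$ be the set of vertices outside $T$ that have a neighbor in $T$. Put
$$h=\min_{0<|T|\le n/2}\frac{|\partial T|}{d|T|},\qquad h_{out}=\min_{0<|T|\le n/2}\frac{|\partial_{out}T|}{|T|}.$$
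Since $|\partial T|\ge|\partial_{out}T|$, we have $h\ge h_{out}/d$. Taking $|T|=\lfloor n/2\rfloor$ shows that $h_{out}\le2$.

We write $\sum_E$ for a sum over the unordered edges $\{x,y\}$; unmarked sums run over $V$. Norms and inner products use counting measure. Let $A=[\frac1d1_{x\sim y}]$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n=-1+\mu$. For real $f$, expanding the square gives
\begin{equation}\label{eq_form}
\sum_E\big(f(x)\pm f(y)\big)^2=d\big(\|f\|^2\pm\langle f,Af\rangle\big).
\end{equation}
In particular $\mu>0$ unless $G$ is bipartite. The bipartiteness constant is
$$\beta=\min_{\sigma}\frac{\sum_E|\sigma(x)+\sigma(y)|}{d\sum|\sigma|},$$
where $\sigma$ ranges over the nonzero functions $V\to\{-1,0,1\}$. Writing $\sigma=1_L-1_R$ gives the definition used in \cite{MRT}.

For a finite group $X$ and a generating set $S=S^{-1}$ not containing the identity, the Cayley graph $(X,S)$ has edges $x\sim xs$ for $x\in X$ and $s\in S$.

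\section{Results}

\subsection{General results}

We begin with the $\ell^1$ Poincar\'e inequality. It is standard for real functions (see \cite{Chung}, Chapter 2), and the usual average over directions extends it to complex ones.

\begin{lemma}\label{lem_poincare}
If $F:V\to\C$ and $\sum F=0$, then
$$\sum_E|F(x)-F(y)|\ge\frac{hd}{2}\sum|F|.$$
\end{lemma}

\begin{proof}
Suppose first that $F$ is real. Replacing $F$ by $-F$ if necessary, assume that $|\{F>0\}|\le n/2$. An edge $\{x,y\}$ leaves $\{F>t\}$ only when $t$ lies between $F(x)$ and $F(y)$. Hence
$$\sum_E|F(x)-F(y)|\ge\int_0^\infty|\partial\{F>t\}|\,dt\ge hd\int_0^\infty|\{F>t\}|\,dt=hd\sum\max(F,0),$$
and $\sum\max(F,0)=\frac12\sum|F|$ because $\sum F=0$. For complex $F$, apply this to $\operatorname{Re}(e^{i\theta}F)$ and integrate over $\theta$, using $\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}z)|\,d\theta=4|z|$.
\end{proof}

\begin{theorem}\label{thm_pair}
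Let $j\ne k$ and $\lambda=\frac12(\lambda_j+\lambda_k)$. Then $h\le2\sqrt{1-\lambda^2}$.
\end{theorem}

\begin{proof}
Take orthonormal real eigenfunctions $f,g$ for $\lambda_j,\lambda_k$, and set $u=f+ig$. Then $\sum u^2=0$ and $\sum|u^2|=2$. By \eqref{eq_form}, $\sum_E|u(x)\pm u(y)|^2=2d(1\pm\lambda)$. Lemma \ref{lem_poincare} for $F=u^2$, followed by Cauchy--Schwarz, gives
\[
hd\le\sum_E|u(x)+u(y)|\,|u(x)-u(y)|\le\sqrt{2d(1+\lambda)}\,\sqrt{2d(1-\lambda)}.\qedhere
\]
\end{proof}

\begin{remark}
For $(j,k)=(1,2)$ the theorem gives $1-\lambda_2\ge h^2/4$, which is the Cheeger inequality up to a factor of $2$. We will use the same statement at the other end of the spectrum.
\end{remark}

\subsection{Results for Cayley graphs}

The group enters only when $\lambda_n$ is simple, where we repeat the argument of \cite{PS} (see also \cite{LL}). It applies equally to any vertex-transitive graph.

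\begin{theorem}\label{thm_cayley}
Let $G=(X,S)$ be a non-bipartite Cayley graph. If $\lambda_n$ is a multiple eigenvalue, then $\mu\ge h^2/8$. If it is simple, then $\mu\ge2/d$.
\end{theorem}

\begin{proof}
If $\lambda_{n-1}=\lambda_n$, Theorem \ref{thm_pair} gives $h^2\le4(1-\lambda_n)(1+\lambda_n)\le8\mu$.

Otherwise, let $f$ be a real eigenfunction for $\lambda_n$. For $a\in X$, the translate $x\mapsto f(ax)$ is an eigenfunction with the same eigenvalue and norm, so it equals $\pm f$. Thus $|f|$ is constant, and we may take $|f|=1$. The eigenvalue equation at any vertex $x$ now reads
$$d\mu=\sum_{y\sim x}\big(1+f(x)f(y)\big).$$
Each term is $0$ or $2$, and $\mu>0$. Therefore $d\mu\ge2$.
\end{proof}

This proves \eqref{eq_main}, and with it the bound $\mu\ge h_{out}^2/(8d^2)$, as we record below. The second part of the theorem in \cite{MRT} is phrased in terms of $\beta$. To put our bound in that form we use the known relation between $\beta$ and $\mu$, which holds in every regular graph. We include Trevisan's proof for completeness.

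\begin{lemma}[Trevisan \cite{Trevisan}; Bauer and Jost \cite{BJ}]\label{lem_trevisan}
$\frac12\beta^2\le\mu\le2\beta$.
\end{lemma}

\begin{proof}
For the upper bound, take a $\sigma$ achieving $\beta$ as a test function in \eqref{eq_form}, and use $(\sigma(x)+\sigma(y))^2\le2|\sigma(x)+\sigma(y)|$.

For the lower bound, let $f$ be a real unit eigenfunction for $\lambda_n$, and put $\sigma_t=\operatorname{sgn}(f)\,1_{\{f^2>t\}}$. The integral $\int_0^\infty|\sigma_t(x)+\sigma_t(y)|\,dt$ equals $f(x)^2+f(y)^2$ if $f(x)f(y)\ge0$, and $|f(x)^2-f(y)^2|$ otherwise. In both cases it is at most $|f(x)+f(y)|\,(|f(x)|+|f(y)|)$. By the definition of $\beta$ and Cauchy--Schwarz,
\[
\beta d=\beta d\int_0^\infty\sum|\sigma_t|\,dt\le\sum_E|f(x)+f(y)|\,\big(|f(x)|+|f(y)|\big)\le\sqrt{d\mu}\,\sqrt{2d}.\qedhere
\]
\end{proof}

We can now state Theorem 2.6 of \cite{MRT} in full. There, all three constants are $1/80000$.

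\begin{theorem}\label{thm_final}
Let $G$ be a non-bipartite Cayley graph of degree $d$.
\begin{enumerate}
\item $\displaystyle\mu\ge\frac{h_{out}^2}{8d^2}$.
\item If $\displaystyle\beta\le\frac1{30d}$, then $\displaystyle\mu\ge\frac{h^2}{8}$. Otherwise, $\displaystyle\mu\ge\frac1{1800d^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $h_{out}\le2$ and $h\ge h_{out}/d$, both terms of the minimum in \eqref{eq_main} are at least $h_{out}^2/(8d^2)$. This is Item 1.

If $\beta\le\frac1{30d}$ (indeed, if $\beta<\frac1d$), then $\mu\le2\beta<2/d$, so \eqref{eq_main} gives $\mu\ge h^2/8$. If $\beta>\frac1{30d}$, then $\mu\ge\frac12\beta^2>\frac1{1800d^2}$. This is Item 2.
\end{proof}

Counting boundary vertices instead of boundary edges, as Bobkov, Houdr\'e and Tetali \cite{BHT} did for $\lambda_2$, saves a factor of $d$. This recovers the bound of Hu and Liu \cite{HL}.

\begin{theorem}\label{thm_vertex}
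If $G$ is a non-bipartite Cayley graph of degree $d$, then $\displaystyle\mu\ge\frac{h_{out}^2}{512\,d}$.
\end{theorem}

\begin{proof}
Since $h_{out}\le2$, we may assume $\mu<2/d$. Then $\lambda_n$ is multiple by Theorem \ref{thm_cayley}. Take orthonormal real eigenfunctions $f,g$ for $\lambda_n$ and set $u=(f+ig)/\sqrt2$, so that $\sum u^2=0$ and $\|u\|=1$.

Write $DF(x)=\max_{y\sim x}|F(x)-F(y)|$. For real $F$, the values of $t$ with $x\in\partial_{out}\{F>t\}$ form an interval of length at most $DF(x)$. So if $\sum F=0$, the proof of Lemma \ref{lem_poincare} gives $\sum DF\ge\frac12h_{out}\sum|F|$. Adding this inequality for the real and imaginary parts of $u^2$, we get $h_{out}\le4\sum D(u^2)$.

Let $M(x)=\max_{y\sim x}|u(x)+u(y)|$. By \eqref{eq_form}, $\|M\|^2\le2d\mu<4$. For $y\sim x$ we have $|u(x)-u(y)|\le2|u(x)|+M(x)$, and so $D(u^2)\le M(2|u|+M)$. Therefore
\[
h_{out}\le4\big(2\|M\|+\|M\|^2\big)\le16\|M\|\le16\sqrt{2d\mu}.\qedhere
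\]
\end{proof}

\subsection{Examples}

Each term of the minimum in \eqref{eq_main} is needed. The odd cycle, which is the tight example in \cite{MRT}, also shows what squaring does.

\begin{example}
For $G=(\Z_n,\{\pm1\})$ with $n=2k+1$, we have $\mu\sim\frac{\pi^2}{8}h^2$ as $k\to\infty$.
\end{example}

\begin{proof}
The smallest eigenvalue is $-\cos(\pi/n)$, with eigenfunction $u(x)=e^{2\pi ikx/n}$, which nearly changes sign at every step. Its square $e^{-2\pi ix/n}$ winds once around the circle, so the level sets in Lemma \ref{lem_poincare} are arcs. An arc of $k$ vertices achieves $h=1/k$, while $\mu=1-\cos(\pi/n)\sim\pi^2/(8k^2)$.
\end{proof}

The next example is a concrete case of Example 2.2 of \cite{MRT}. It also shows that the power of $d$ in Theorem \ref{thm_vertex} is optimal, which was observed in \cite{DHLZ} using a similar graph.

\begin{example}
Let $k\ge2$ and $X=\Z_{4k}$, and let $S$ consist of $2k$ and all the odd residues. Then $\mu=2/d$, while $h\ge1/3$ and $h_{out}\ge1$.
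\end{example}

\begin{proof}
Here $d=2k+1$. The character $(-1)^x$ has eigenvalue $-1+2/d$, and the other nontrivial characters have eigenvalues $\pm1/d$. The graph contains $K_{2k,2k}$ as a spanning subgraph. In that subgraph, a set $T$ with $|T|\le2k$ has at least $2k|T|-\frac12|T|^2\ge k|T|$ boundary edges, and at least $|T|$ outer boundary vertices.
\end{proof}

\section{Open Questions}

\begin{itemize}
\item What is the largest $c$ such that $\mu\ge\min\{2/d,\,ch^2\}$ for every non-bipartite Cayley graph? Theorem \ref{thm_cayley} gives $c\ge1/8$. The triangle, with $h=1$ and $\mu=1/2$, gives $c\le1/2$.
\end{itemize}

\end{document}
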